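\documentclass[11pt,letterpaper]{amsart}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red,urlcolor=cyan]{hyperref}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\ms}{\mathbb{S}}
\newcommand{\mt}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\II}{\mathrm{II}}

\keywords{$Q$-curvature, Paneitz operator, circle action, minimal hypersurface}
\subjclass{53C18, 53C21, 57S15}

\begin{document}
\title[An obstruction to positive scalar and $Q$-curvature]{An equivariant obstruction to positive scalar curvature and positive $Q$-curvature}
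\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that, in dimensions $5\le n\le 8$, a conformal class with a circle symmetry, positive Yamabe invariant and nonnegative Paneitz operator is subject to topological restrictions which positive scalar curvature does not impose. If the circle has a fixed point (and, when $n=8$, the fixed set has pure codimension two), then every product of $n-2$ classes in $H^1(M^n;\R)$ vanishes. This follows from a sharp inequality between the Yamabe invariant and its fourth order analogue. On the product of $\ms^2$ with a closed oriented hyperbolic $(n-2)$-manifold, every metric with $R_g>0$ and $Q_g\ge0$ has finite conformal group. Both conclusions fail in every dimension $n\ge 9$.
\end{abstract}
\maketitle

\section{Introduction}

We first recall how the sign of the Yamabe invariant is related to topology. Throughout, $(M^n,g)$ is a closed connected oriented Riemannian manifold, with scalar curvature $R_g$ and Ricci tensor $\Ric_g$. The Yamabe invariant
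$$Y(M,[g]):=\inf_{\tilde g\in[g]}\frac{\int_MR_{\tilde g}\,\ud\mu_{\tilde g}}{\Vol_{\tilde g}(M)^{\frac{n-2}{n}}}$$
is positive exactly when $[g]$ contains a metric of positive scalar curvature. The Dirac operator and stable minimal hypersurfaces give obstructions to this condition \cite{GL83,SY}. On the other hand, it survives surgeries of codimension at least three \cite{GL80,SY}, also equivariantly \cite{BB}, and symmetry often produces it. Lawson and Yau \cite{LY} constructed an invariant metric with $R_g>0$ for every effective action of a compact connected nonabelian Lie group. Wiemeler \cite{Wi} did the same for every circle action with a fixed component of codimension two.

We next pass to the fourth order theory. Set $J_g:=\frac{R_g}{2(n-1)}$ and $A_g:=\frac1{n-2}(\Ric_g-J_gg)$. The $Q$-curvature and the Paneitz operator are
\begin{equation}\label{eq:Q}
Q_g=-\Delta_gJ_g-2|A_g|_g^2+\frac n2J_g^2,
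\end{equation}
\begin{equation}\label{eq:P}
P_gu=\Delta_g^2u+\operatorname{div}_g\bigl(4A_g(\nabla u)-(n-2)J_g\nabla u\bigr)+\frac{n-4}{2}Q_gu.
\end{equation}
For $n\ge5$ and $Y(M,[g])>0$, we use the conformal invariants
$$Y_4(M,[g]):=\inf_{u\not\equiv0}\frac{\int_MuP_gu\,\ud\mu_g}{\|u\|^2_{L^{2n/(n-4)}}},\qquad
Y_4^*(M,[g]):=\frac{n-4}{2}\inf_{\substack{\tilde g\in[g]\\R_{\tilde g}>0}}\frac{\int_MQ_{\tilde g}\,\ud\mu_{\tilde g}}{\Vol_{\tilde g}(M)^{\frac{n-4}{n}}},$$
as in \cite{GHL}. They satisfy $Y_4\le Y_4^*$.

Within a fixed conformal class, positivity is now well understood. Gursky and Malchiodi \cite{GM} showed that $R_g>0$ and $Q_g>0$ imply $P_g>0$, a strong maximum principle, and the existence of a conformal metric of constant $Q$-curvature. Together with the theorems of Gursky, Hang and Lin \cite{GHL} for $n\ge6$ and of Li \cite{Li} for $n\ge5$, this gives
\begin{equation}\label{eq:equiv}
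Y(M,[g])>0,\ P_g>0\iff \exists\,\tilde g\in[g]\text{ with }R_{\tilde g}>0,\ Q_{\tilde g}>0.
\end{equation}
Li also proved that these conditions follow from $Y(M,[g])>0$, $Q_g\ge0$ and $Q_g\not\equiv0$. Hang \cite{Hang} then treated the other two signs of $Y_4$.

It remains to understand which manifolds carry such conformal classes. Hang and Yang \cite[Section 1]{HY} single out the effect of the spectrum of $P_g$ on the topology as a main theme of the subject. In dimension four, Chang, Gursky and Yang \cite{CGY} proved that $R_g>0$ and $Q_g>0$ force $\pi_1(M)$ to be finite. For $n\ge5$, Chang, Hang and Yang \cite{CHY} obtained restrictions on locally conformally flat manifolds by means of Kleinian groups. Outside the conformally flat setting, we are not aware of any obstruction for $n\ge5$ beyond those to positive scalar curvature.

In this paper we find such obstructions for conformal classes with a circle symmetry. No condition is placed on the Weyl tensor. We consider effective circle actions on $M^n$ such that
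\begin{equation}\label{eq:dim}
5\le n\le7,\quad\text{or}\quad n=8\text{ and every fixed component has codimension two},
\end{equation}
and we set
$$\kappa_n:=\frac{(n-4)(10n-n^2-12)}{16(n-1)^2(n-2)}.$$
This number is positive for $5\le n\le8$ and negative for $n\ge9$. Our first result is a sharp inequality.

\begin{theorem}\label{thm:cup}
Let a circle act effectively and conformally on $(M^n,g)$, and assume \eqref{eq:dim} and $Y(M,[g])>0$. Suppose that $\alpha_1,\dots,\alpha_{n-2}\in H^1(M;\Z)$ vanish on the orbits and that $\alpha_1\cup\dots\cup\alpha_{n-2}\ne0$ in $H^{n-2}(M;\R)$. Then
\begin{equation}\label{eq:sharp}
Y_4(M,[g])\le Y_4^*(M,[g])\le-\kappa_nY(M,[g])^2<0.
\end{equation}
In particular, $[g]$ contains no metric with $R>0$ and $Q\ge0$. The constant $\kappa_n$ is optimal.
\end{theorem}

If the action has a fixed point, then every class in $H^1(M;\Z)$ vanishes on the orbits. The number $n-2$ cannot be lowered, since $\ms^3\times\mt^{n-3}$ has $R>0$ and $Q>0$ for all $n\ge5$.

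Our second result concerns the products $\ms^2\times N$, all of which carry $SO(3)$-invariant metrics of positive scalar curvature. By \emph{rotation} we mean the circle action which turns $\ms^2$ about an axis and fixes $N$.

\begin{theorem}\label{thm:product}
Let $5\le n\le8$ and let $N^{n-2}$ be closed, connected and oriented. Let $g$ be any metric on $M=\ms^2\times N$ with $Y(M,[g])>0$ and $P_g\ge0$.
\begin{enumerate}
\item If $N$ admits a hyperbolic metric, then the conformal group of $(M,g)$ is finite.
\item Suppose that $[g]$ is invariant under rotation. If $n\ne6$, then $N$ admits a metric of positive scalar curvature. If $n=6$ and $N$ is spin, then $N$ has signature zero.
\end{enumerate}
\end{theorem}

The hypotheses hold whenever $R_g>0$ and $Q_g\ge0$; see \cite{GM} and \cite[Lemma 2.2]{Li}. Part (2) excludes rotation invariant metrics of this kind on the simply connected manifold $\ms^2\times K3$. The range of dimensions is exact.

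\begin{corollary}\label{cor}
Let $n\ge5$. The manifold $\ms^2\times\mt^{n-2}$ admits a rotation invariant metric with $R>0$ and $Q>0$ if and only if $n\ge9$. For $5\le n\le8$, both the theorem of Lawson and Yau and the equivariant surgery theorem in codimension at least three fail for the condition $R>0$, $Q>0$.
\end{corollary}

We have not been able to remove the symmetry assumption. In particular, we do not decide whether $\ms^2\times\mt^3$ carries some metric with $R>0$ and $Q>0$.

The proofs have two steps. The first converts the integral hypothesis into the pointwise pinching $|\Ric|^2<\frac12R^2$, by a known method. A pinched metric has \emph{$(n-2)$-positive Ricci curvature} in the sense of Wolfson \cite{Wo}, that is,
\begin{equation}\label{eq:kpos}
R_g-\Ric_g(\nu,\nu)-\Ric_g(e,e)>0\quad\text{for all orthonormal }\nu,e.
\end{equation}
The second step is the main new ingredient. Under \eqref{eq:kpos}, we use a negative power of the length of the Killing field as a weight for area. The weight keeps minimizing hypersurfaces away from the fixed components of codimension two. After a suitable shortening of the orbits, these hypersurfaces carry invariant metrics of positive scalar curvature.

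The paper is organized as follows. Section \ref{sec:GV} contains the first step. In Section \ref{sec:SY} we give an equivariant form of the argument of Schoen and Yau. Section \ref{sec:weight} contains the second step (Proposition \ref{prop:descent}). The results stated above are proved in Section \ref{sec:proof}.

\section{Gursky-Viaclovsky's continuity method revisited}\label{sec:GV}

The passage from integral to pointwise pinching goes back to \cite{CGY} and to Gursky and Viaclovsky \cite{GV} in dimension four. Higher dimensional versions are due to Ge, Lin and Wang \cite{GLW} and to Duncan and Nguyen \cite[Theorem 1.13]{DN}. We need the resulting metric to be invariant, so we include a proof. It uses the path of \cite{GV} and the estimate of Chen \cite{Chen}.

Set $b_0:=\frac{2n-3}{n-2}$. Since $|\Ric|^2=(n-2)^2|A|^2+(3n-4)J^2$, one has
\begin{equation}\label{eq:alg1}
\tfrac12R^2-|\Ric|^2=(n-2)^2\bigl(b_0J^2-|A|^2\bigr).
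\end{equation}
Moreover, \eqref{eq:Q} can be written as
\begin{equation}\label{eq:alg2}
\frac{n-4}{2}(Q+\Delta J)=(n-4)\bigl(b_0J^2-|A|^2\bigr)-\kappa_nR^2.
\end{equation}

\begin{lemma}\label{lem:pinch}
Let $5\le n\le8$ and let a circle act conformally on $(M^n,g)$. Suppose that
\begin{equation}\label{eq:hyp}
Y(M,[g])>0,\qquad Y_4^*(M,[g])>-\kappa_nY(M,[g])^2.
\end{equation}
Then $[g]$ contains an invariant metric with $R>0$ and $|\Ric|^2<\frac12R^2$. This metric satisfies \eqref{eq:kpos}.
\end{lemma}

\begin{proof}
After averaging, $g$ is invariant. The first eigenfunction of the conformal Laplacian is then invariant, so we may also assume $J_g>0$.

By the Cauchy-Schwarz inequality, $\int_MR_{\tilde g}^2\,\ud\mu_{\tilde g}\ge Y(M,[g])^2\Vol_{\tilde g}(M)^{\frac{n-4}n}$ for all $\tilde g\in[g]$. Since $\kappa_n>0$, \eqref{eq:alg2} and \eqref{eq:hyp} give $c>0$ such that
\begin{equation}\label{eq:coercive}
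\int_M\bigl(b_0J_{\tilde g}^2-|A_{\tilde g}|_{\tilde g}^2\bigr)\ud\mu_{\tilde g}\ge c\Vol_{\tilde g}(M)^{\frac{n-4}n}
\end{equation}
for all $\tilde g\in[g]$ with $R_{\tilde g}>0$.

For $b\ge b_0>1$, consider the function
$$\Phi_b(B):=\bigl(b(\tr B)^2-|B|^2\bigr)^{1/2}$$
on the cone $\mathcal C_b$ of symmetric matrices with $|B|<\sqrt b\,\tr B$. It is concave. Its derivative $\Phi^{ij}=\bigl(b(\tr B)\delta_{ij}-B_{ij}\bigr)/\Phi_b(B)$ is positive definite, and $\sum_i\Phi^{ii}\ge(nb-1)/\sqrt b\ge1$.

The Schouten tensor of $\tilde g=e^{-2w}g$ is
$$B=A_g+\nabla^2w+\ud w\otimes\ud w-\tfrac12|\nabla w|^2g.$$
Choose $b_1\ge b_0$ so large that $A_g\in\mathcal C_{b_1}$ everywhere, and put $\rho:=\Phi_{b_1}(A_g)$. For $b\in[b_0,b_1]$, we look for invariant solutions of
\begin{equation}\label{eq:path}
\Phi_b(B)=\rho e^{2w},\qquad B\in\mathcal C_b,
\end{equation}
where traces and norms refer to $g$. For $b=b_1$ we have the solution $w=0$. The linearized operator is elliptic with zeroth order coefficient $-2\rho e^{2w}<0$. It is therefore invertible, and it commutes with the action. So the set of $b$ for which an invariant solution exists is open. To show that it is closed, we derive estimates with constants $C$ independent of $b$.

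At a maximum point of $w$ one has $\rho e^{2w}\le\sqrt b\,\tr B\le\sqrt b\,J_g$. Hence $w\le C$.

Next, set $K:=\Delta w+|\nabla w|^2$. From $|B|<\sqrt b\,\tr B$ and
\begin{equation}\label{eq:trB}
0<\tr B=J_g+\Delta w-\tfrac{n-2}2|\nabla w|^2=J_g+K-\tfrac n2|\nabla w|^2,
\end{equation}
we obtain $|\nabla w|^2+|\nabla^2w|\le C\max\{K,1\}$. Consider a maximum point of $K$, and assume $K\ge1$ there. Let $D:=\Delta+2\nabla_{\nabla w}$. At this point $Dw_j=K_j+\Ric_{jk}w_k=O(|\nabla w|)$. Commuting derivatives and substituting the definition of $B$, we get
$$K_{ij}=Dw_{ij}+2w_{ik}w_{jk}+O(K)=DB_{ij}+|\nabla^2w|^2g_{ij}+O(K).$$
By concavity and the upper bound for $w$, one has $\Phi^{ij}DB_{ij}\ge D(\rho e^{2w})\ge-CK$. Thus
$$0\ge\Phi^{ij}K_{ij}\ge\bigl(|\nabla^2w|^2-CK\bigr)\sum_i\Phi^{ii}.$$
Since \eqref{eq:trB} also gives $K\le C(|\nabla^2w|+1)$, we conclude that $K\le C$. Therefore $|\nabla w|+|\nabla^2w|\le C$ on $M$.

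Finally, \eqref{eq:path} says that $bJ_{\tilde g}^2-|A_{\tilde g}|_{\tilde g}^2=\rho^2e^{8w}$. As $b\ge b_0$, \eqref{eq:coercive} yields
$$\int_M\rho^2e^{(8-n)w}\ud\mu_g\ge c\Bigl(\int_Me^{-nw}\ud\mu_g\Bigr)^{\frac{n-4}n}.$$
The oscillation of $w$ is bounded, so $e^{4w}\ge C^{-1}$.

Consequently $B$ stays in a compact subset of $\mathcal C_b$, uniformly in $b$. The Evans-Krylov and Schauder estimates give closedness. A solution for $b=b_0$ yields the required metric, by \eqref{eq:alg1}. It satisfies \eqref{eq:kpos} because $\Ric(\nu,\nu)+\Ric(e,e)\le\sqrt2\,|\Ric|<R$.
\end{proof}

\section{Schoen-Yau's argument revisited}\label{sec:SY}

For a nontrivial isometric action of the circle $\R/2\pi\Z$, we denote the generating Killing field by $\xi$ and write
$$\phi:=|\xi|,\qquad\theta:=\phi^{-2}\langle\xi,\cdot\rangle.$$
The fixed components are closed submanifolds of even codimension. Near each of them $|\theta|=O(r^{-1})$, where $r$ is the distance to the component. An invariant form $\eta$ is called basic if $\iota_\xi\eta=0$. The form $\ud\theta$ is basic, and a basic form of top degree vanishes.

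We first produce invariant minimizers. The averaging idea goes back to Lawson \cite{La}; Wang and Yao \cite{WY} use it in the study of scalar curvature.

\begin{lemma}\label{lem:min}
Let $X^m$ be a compact connected oriented Riemannian manifold with a nontrivial isometric circle action, whose boundary is empty or strictly mean convex. Suppose that $3\le m\le7$, or that $m=8$ and there is no fixed point. Let $z\in H_{m-1}(X;\Z)$ have intersection number zero with the orbits. Then $z=\sum_ik_i[\Sigma_i]$, where the $\Sigma_i$ are closed connected oriented invariant stable minimal hypersurfaces, smoothly embedded in the interior of $X$.
\end{lemma}

\begin{proof}
Let $T$ be an integral cycle of least mass $\mathbf M(T)$ in $z$. By the maximum principle \cite{Wh}, its support misses $\partial X$. We identify integral $m$-currents with integer valued $BV$ functions.

Let $u_s$ be the current swept out by $T$ under the flow of $\xi$ during the time interval $[0,s]$. Then
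$$\partial u_s=s_\#T-T,\qquad u_{s+s'}=u_s+s_\#u_{s'}.$$
The function $u_{2\pi}$ is constant, and equals up to sign the intersection number of $z$ with an orbit. So $u_{2\pi}=0$, and $u_s$ is $2\pi$-periodic in $s$. Its average $\bar u$ over a period satisfies $s_\#\bar u=\bar u-u_s$ and vanishes near $\partial X$.

For almost every $t\in(0,1)$, the current
$$T_t:=T+\partial\lfloor\bar u+t\rfloor$$
is an integral cycle in $z$. Since $u_s$ is integer valued, $s_\#\lfloor\bar u+t\rfloor=\lfloor\bar u+t\rfloor-u_s$. Hence $T_t$ is invariant. Locally $T=\partial v$ with $v$ integer valued, and then $T_t=\partial\lfloor v+\bar u+t\rfloor$. The coarea formula gives
$$\int_0^1\mathbf M(T_t)\,\ud t=\mathbf M(T+\partial\bar u)=\mathbf M\Bigl(\frac1{2\pi}\int_0^{2\pi}s_\#T\,\ud s\Bigr)\le\mathbf M(T).$$
So some $T_t$ is an invariant minimizer.

Its singular set is empty if $m\le7$ and finite if $m=8$ \cite{Fe}. A finite invariant set consists of fixed points, so the singular set is empty in both cases. The components of the support are the required hypersurfaces.
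\end{proof}

Let $\Sigma^{d+1}$ be closed, connected and oriented, with a nontrivial circle action whose fixed components all have codimension at least four. For a smooth invariant map $f:\Sigma\to\mt^d$, define
$$I(\Sigma,f):=\int_\Sigma\theta\wedge f^*\mu,$$
where $\mu$ is a $d$-form on $\mt^d$ with integral one. This does not depend on the invariant metric, because two choices of $\theta$ differ by a basic form. It does not depend on $\mu$ either. Indeed, $\theta\wedge f^*\ud\sigma=-\ud(\theta\wedge f^*\sigma)$, and Stokes' theorem outside the $r$-neighborhood of the fixed set produces a boundary term $O(r^2)$.

The next lemma is the dimension reduction of Schoen and Yau \cite{SY}, carried out with invariant hypersurfaces.

\begin{lemma}\label{lem:degree}
Let $\Sigma$ and $f$ be as above, with $2\le d\le6$. If $\Sigma$ has an invariant metric of positive scalar curvature, then $I(\Sigma,f)=0$.
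\end{lemma}

\begin{proof}
Write $f=(f',f_d):\Sigma\to\mt^{d-1}\times\R/\Z$. The fixed set has dimension at most $d-3$. We may therefore choose a top degree form $\mu'$ on $\mt^{d-1}$, with integral one, which vanishes near the image of the fixed set under $f'$. Then $\Omega:=\theta\wedge f'^*\mu'$ is smooth on $\Sigma$. It is closed, since $\ud\Omega$ is basic of top degree.

The Poincar\'e dual of $\ud f_d$ has intersection number zero with the orbits. Represent it by $\sum_ik_i[\Sigma_i]$ as in Lemma \ref{lem:min}. At a fixed point in $\Sigma_i$ the unit normal is fixed by the action. Hence the fixed components of $\Sigma_i$ again have codimension at least four, and
$$I(\Sigma,f)=\int_\Sigma\Omega\wedge\ud f_d=\pm\sum_ik_iI(\Sigma_i,f').$$
Stability and the Gauss equation give
$$\int_{\Sigma_i}\bigl(2|\nabla\zeta|^2+R_{\Sigma_i}\zeta^2\bigr)>0\quad\text{for all }\zeta\not\equiv0.$$
If $d=2$, this makes $\Sigma_i$ a sphere on which $\xi$ has no zero. So there is no $\Sigma_i$, and $I(\Sigma,f)=0$. If $d\ge3$, the conformal Laplacian of $\Sigma_i$ is positive. Its first eigenfunction gives an invariant metric of positive scalar curvature, and we conclude by induction on $d$.
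\end{proof}

\section{The length of the Killing field as a weight}\label{sec:weight}

Let $F\subset M$ be the union of the fixed components of codimension two, and set $M^\circ:=M\setminus F$. The argument of Section \ref{sec:SY} does not apply to the open manifold $M^\circ$, because a minimizing sequence may shrink onto $F$. This happens for the equator in $\ms^2\times\mt^{n-2}$. The following proposition shows that \eqref{eq:kpos} is strong enough to pay for a weight which prevents it.

\begin{prop}\label{prop:descent}
Let a circle act effectively and isometrically on $(M^n,g)$, and assume \eqref{eq:dim} and \eqref{eq:kpos}. Let $z\in H_{n-1}(M^\circ;\Z)$ have intersection number zero with the orbits. Then $z=\sum_ik_i[\Sigma_i]$, where each $\Sigma_i\subset M^\circ$ is a closed connected oriented invariant embedded hypersurface which admits an invariant metric of positive scalar curvature.
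\end{prop}

\begin{proof}
{\bf Step 1: The weight.}
Averaging \eqref{eq:kpos} over $e\perp\nu$ gives $R_g-\Ric_g(\nu,\nu)>0$. By convexity and compactness, there is $\varepsilon\in(0,\frac14]$ such that
\begin{equation}\label{eq:room}
R_g-\Ric_g(\nu,\nu)-a\Ric_g(e,e)>0
\end{equation}
for all orthonormal $\nu,e$ and all $a\in[0,1+\varepsilon]$.

Let $r$ be the distance to $F$. Along a geodesic normal to $F$, the field $\xi$ is a Jacobi field which vanishes to first order at $r=0$. So $\partial_r\log\phi=r^{-1}+O(1)$. Since $F$ has codimension two, also $\Delta r=r^{-1}+O(1)$. Fix $\delta>0$ so small that $X:=\{r\ge\delta\}$ is the complement of a tubular neighborhood of $F$ and
\begin{equation}\label{eq:barrier}
(1+\varepsilon)\partial_r\log\phi-\Delta r>0\quad\text{on }\partial X.
\end{equation}
If $F$ is empty, let $X:=M$. In either case $X$ is a deformation retract of $M^\circ$.

Choose $s_0$ larger than all values of $-\log\phi$ on $\partial X$. Let $\chi:\R\to(-\infty,0]$ be smooth and concave, with $\chi'=1$ on $(-\infty,s_0]$ and $\chi=0$ on $[s_0+1,\infty)$. Define on $X$
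$$\psi:=(1+\varepsilon)\chi(-\log\phi),\qquad a:=(1+\varepsilon)\chi'(-\log\phi)\in[0,1+\varepsilon].$$
The function $\psi$ is smooth, invariant and nonpositive, and it vanishes near the fixed points in $X$. Elsewhere
\begin{equation}\label{eq:grad}
\nabla\psi=-a\nabla\log\phi.
\end{equation}

Put $e:=\xi/\phi$. As $\nabla\xi$ is skew-symmetric, $\nabla\phi=-\nabla_e\xi$ and $|\nabla\xi|^2\ge2|\nabla\phi|^2$. Bochner's formula for Killing fields then gives
$$\Delta\log\phi=\frac{|\nabla\xi|^2-2|\nabla\phi|^2}{\phi^2}-\Ric_g(e,e)\ge-\Ric_g(e,e).$$
Since $\chi$ is concave, it follows that
\begin{equation}\label{eq:lap}
\Delta\psi\le a\Ric_g(e,e).
\end{equation}

{\bf Step 2: The stability inequality.}
The area of a hypersurface in the metric $e^{2\psi/(n-1)}g$ is the integral of $e^\psi$ with respect to its $g$-area. The outer normal of $X$ is $-\partial_r$, so \eqref{eq:barrier} says that $\partial X$ is strictly mean convex in this metric. Lemma \ref{lem:min} gives $z=\sum_ik_i[\Sigma_i]$.

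Fix $\Sigma=\Sigma_i$. Let $\gamma$ be the metric induced by $g$, and let $\nu$, $\II$ and $H=\operatorname{div}_\Sigma\nu$ be the unit normal, second fundamental form and mean curvature with respect to $g$. From now on, gradients are taken along $\Sigma$. The first and second variations of the weighted area give $H=-\partial_\nu\psi$ and
$$\int_\Sigma\bigl(|\nabla\zeta|^2-V\zeta^2\bigr)e^\psi\ud\mu_\gamma\ge0,\qquad V:=\Ric_g(\nu,\nu)+|\II|^2-\nabla_g^2\psi(\nu,\nu).$$
We have
$$R_\gamma=R_g-2\Ric_g(\nu,\nu)+H^2-|\II|^2,\qquad\nabla_g^2\psi(\nu,\nu)=\Delta_g\psi-\Delta_\gamma\psi+H^2.$$
Substituting these identities eliminates both $|\II|^2$ and $H^2$:
$$V=\bigl(R_g-\Ric_g(\nu,\nu)-\Delta_g\psi\bigr)-R_\gamma+\Delta_\gamma\psi.$$
Because $\Sigma$ is invariant, $e\perp\nu$. So the term in parentheses is positive, by \eqref{eq:room} and \eqref{eq:lap}. Hence, for all $\zeta\not\equiv0$,
\begin{equation}\label{eq:stab}
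\int_\Sigma\Bigl(|\nabla\zeta|^2+(R_\gamma-\Delta_\gamma\psi)\zeta^2\Bigr)e^\psi\ud\mu_\gamma>0.
\end{equation}

{\bf Step 3: Shortening the orbits.}
Away from the fixed points, write $\gamma=\bar\gamma+\phi^2\theta^2$, where $\bar\gamma$ is the metric of the local quotient. Define
$$\gamma':=\bar\gamma+e^{2\psi}\phi^2\theta^2.$$
This agrees with $\gamma$ near the fixed points, so it is a smooth invariant metric on $\Sigma$. Its volume element is $e^\psi\ud\mu_\gamma$. Invariant functions have the same gradients, with the same inner products, for $\gamma$ and $\gamma'$. On such functions $\Delta_{\gamma'}=\Delta_\gamma+\langle\nabla\psi,\nabla\cdot\rangle$.

O'Neill's formula for one dimensional fibers reads
\begin{equation}\label{eq:oneill}
R_\gamma=R_{\bar\gamma}-\frac{2\Delta_{\bar\gamma}\phi}{\phi}-\frac{\phi^2}4|\ud\theta|^2=R_{\bar\gamma}-2\Delta_\gamma\log\phi-\frac{\phi^2}4|\ud\theta|^2,
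\end{equation}
where $|\ud\theta|$ is the tensor norm with respect to $\bar\gamma$. Apply it also to $\gamma'$ and use $\psi\le0$. This gives
$$R_{\gamma'}\ge R_\gamma-2\Delta_\gamma\psi-2\langle\nabla\psi,\nabla(\psi+\log\phi)\rangle.$$
By \eqref{eq:grad} and $0\le a\le1+\varepsilon$,
$$\langle\nabla\psi,\nabla(\psi+\log\phi)\rangle=a(a-1)|\nabla\log\phi|^2\le\varepsilon|\nabla\psi|^2.$$
Since $\varepsilon\le\frac14$, we obtain
\begin{equation}\label{eq:compare}
R_\gamma-\Delta_\gamma\psi\le R_{\gamma'}+\Delta_\gamma\psi+\tfrac12|\nabla\psi|^2=R_{\gamma'}+\Delta_{\gamma'}\psi-\tfrac12|\nabla\psi|^2.
\end{equation}
This holds trivially near the fixed points as well. Insert \eqref{eq:compare} into \eqref{eq:stab} and integrate by parts. For invariant $\zeta\not\equiv0$, we find
\begin{align*}
0&<\int_\Sigma\Bigl(|\nabla\zeta|^2+R_{\gamma'}\zeta^2-2\zeta\langle\nabla\zeta,\nabla\psi\rangle-\tfrac12|\nabla\psi|^2\zeta^2\Bigr)\ud\mu_{\gamma'}\\
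&\le\int_\Sigma\bigl(3|\nabla\zeta|^2+R_{\gamma'}\zeta^2\bigr)\ud\mu_{\gamma'}.
\end{align*}
The conformal Laplacian of $\gamma'$ is $-\frac{4(n-2)}{n-3}\Delta_{\gamma'}+R_{\gamma'}$, and its first eigenfunction $\zeta_1>0$ is invariant. As $\frac{4(n-2)}{n-3}>3$, its first eigenvalue is positive. Thus $\zeta_1^{4/(n-3)}\gamma'$ is an invariant metric of positive scalar curvature on $\Sigma$.
\end{proof}

For free actions we can pass to the quotient, by the following observation of B\'erard Bergery \cite{BB}.

\begin{lemma}\label{lem:BB}
Let a circle act freely on a closed manifold $\Sigma$ of dimension at least four. If $\Sigma$ has an invariant metric of positive scalar curvature, then the quotient has a metric of positive scalar curvature.
\end{lemma}

\begin{proof}
By \eqref{eq:oneill}, $(-2\Delta_{\bar\gamma}+R_{\bar\gamma})\phi>0$. Hence $-2\Delta_{\bar\gamma}+R_{\bar\gamma}$ is a positive operator, and so is the conformal Laplacian of $\bar\gamma$.
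\end{proof}

\section{Proof and further discussion}\label{sec:proof}

{\bf Proof of Theorem \ref{thm:cup}:}

Suppose that \eqref{eq:sharp} fails. By Lemma \ref{lem:pinch}, we may assume that $g$ is invariant and satisfies \eqref{eq:kpos}.

Represent the $\alpha_j$ by invariant closed forms. Each $\alpha_j(\xi)$ is constant, hence zero. So these forms integrate to an invariant map $f:M\to\mt^{n-2}$. The set $Z$ of fixed points in $M^\circ$ is compact and has dimension at most $n-4$. Choose a top degree form $\mu$ on $\mt^{n-2}$, with integral one, which vanishes near $f(Z)$. Put
$$\eta:=f^*\mu,\qquad\Omega:=\theta\wedge\eta.$$
As in Lemma \ref{lem:degree}, $\Omega$ is a smooth closed $(n-1)$-form on $M^\circ$.

The form $\eta$ represents $\alpha_1\cup\dots\cup\alpha_{n-2}$. By Poincar\'e duality and averaging, there is an invariant closed $2$-form $\omega$ with $\int_M\omega\wedge\eta\ne0$. The $1$-form $\beta:=\iota_\xi\omega$ is closed and basic, and it vanishes at the points of $F$. Contracting the identity $\theta\wedge\omega\wedge\eta=0$ with $\xi$ gives
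$$\omega\wedge\eta=\theta\wedge\beta\wedge\eta=-\beta\wedge\Omega\quad\text{on }M^\circ.$$

In a tubular neighborhood of $F$, the form $\beta$ has a primitive which vanishes on $F$. This primitive is invariant, since $\beta(\xi)=0$. Multiplying it by a radial cutoff, we obtain an invariant function $v$ on $M$ such that $\beta_0:=\beta-\ud v$ has compact support in $M^\circ$. The form $v\Omega$ is bounded near $F$, so Stokes' theorem gives $\int_{M^\circ}\ud v\wedge\Omega=0$. Therefore
$$\int_{M^\circ}\beta_0\wedge\Omega\ne0,\qquad\beta_0(\xi)=0.$$
Thus the Poincar\'e dual of $\beta_0$ is a class in $H_{n-1}(M^\circ;\R)$ which has intersection number zero with the orbits and on which $\Omega$ is nonzero. The first condition is a linear equation with integer coefficients. So there is an integral class $z$ with both properties.

Write $z=\sum_ik_i[\Sigma_i]$ as in Proposition \ref{prop:descent}. The fixed points of $\Sigma_i$ lie in $Z$, so its fixed components have codimension at least four in $\Sigma_i$. By Lemma \ref{lem:degree},
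$$0\ne\langle\Omega,z\rangle=\sum_ik_iI(\Sigma_i,f)=0.$$
This contradiction proves \eqref{eq:sharp}. A metric with $R>0$ and $Q\ge0$ has $P\ge0$, so none exists in $[g]$.

It remains to show that $\kappa_n$ is optimal. Let $g_t$ be the product of the unit sphere $\ms^2$ and the flat torus $\R^{n-2}/t\Z^{n-2}$, and let $V_t$ be its volume. Here $R=2$ and $|\Ric|^2=2$. So $\frac{n-4}2Q=-4\kappa_n$, by \eqref{eq:alg1} and \eqref{eq:alg2}. The tensor $(n-2)Jg_t-4A$ is positive on the torus factor and has eigenvalue $\frac{n-6}{n-1}\ge-\frac14$ on the sphere factor. Also $\int(\Delta u)^2\ge2\int|\nabla_{\ms^2}u|^2$. Hence
$$\int uP_{g_t}u\ge-4\kappa_n\int u^2,$$
with equality for constants. H\"older's inequality then gives
$$Y_4=Y_4^*=-4\kappa_nV_t^{4/n}.$$
It suffices to prove that $\liminf_{t\to0}V_t^{-2/n}Y(M,[g_t])\ge2$.

Use the normalized measure. Set $p:=\frac{2n}{n-2}$ and $E(u):=\frac{4(n-1)}{n-2}\|\nabla u\|_2^2+2\|u\|_2^2$, so that $V_t^{-2/n}Y=\inf E(u)/\|u\|_p^2$. Write $u=u_0+u_1$, where $u_0$ is the average over the torus. Then $E(u)=E(u_0)+E(u_1)$. Beckner's inequality on $\ms^2$ \cite{Be} gives
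$$\|u_0\|_p^2\le\tfrac{p-2}2\|\nabla u_0\|_2^2+\|u_0\|_2^2\le\tfrac12E(u_0).$$
For $t\le1$, the metrics $t^{-2}g_t$ have uniformly bounded geometry. Apply their Sobolev inequality and the Poincar\'e inequality of the unit torus to $u_1$, and scale back. This gives $\|u_1\|_p^2\le CV_t^{2/n}E(u_1)$. By the triangle and Cauchy-Schwarz inequalities,
$$\|u\|_p^2\le\bigl(\tfrac12+CV_t^{2/n}\bigr)E(u).$$
Since $V_t\to0$, the claim follows. \qed

\vspace{2em}

{\bf Proof of Theorem \ref{thm:product}:}

Since $P_g\ge0$, condition \eqref{eq:hyp} holds. By Lemma \ref{lem:pinch}, the conclusion of Proposition \ref{prop:descent} is available for every effective conformal circle action satisfying \eqref{eq:dim}.

{\bf Part (1).} The conformal group is a compact Lie group by the Ferrand-Obata theorem \cite{Fer}. If it is infinite, it contains a circle. We first determine the structure of this action.

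The group $\pi:=\pi_1(M)=\pi_1(N)$ is torsion free and has trivial center. The flow of $\xi$ lifts to $\widetilde M=\ms^2\times\R^{n-2}$ and commutes with $\pi$. Its time $2\pi$ map is a central deck transformation, hence the identity. So the circle acts on $\widetilde M$.

For a prime $q$, let $C_q\subset\widetilde M$ be the fixed set of the subgroup $\Z_q$. It is a $\pi$-invariant submanifold of dimension at most $n-2$. By Smith's theorem \cite[Chapter III]{Br}, it has the mod $q$ homology of $\ms^l$, where $-1\le l\le2$, and $l$ is even if $q$ is odd. Suppose $l\ge1$, and let $\pi'\subset\pi$ be a subgroup of finite index acting trivially on $H_l(C_q;\Z_q)$. The spectral sequence of the covering gives
$$H_{n-2+l}(C_q/\pi';\Z_q)\cong H_{n-2}(\pi';\Z_q)\ne0,$$
which contradicts the bound on the dimension. So $l\le0$.

For large $q$, the set $C_q$ is the fixed set of the whole circle, and $l=0$. This fixed set therefore has two components, both acyclic mod $q$. The quotient of each by its stabilizer, a subgroup of index at most two in $\pi$, has the mod $q$ homology of that subgroup. Consequently every fixed component in $M$ has dimension $n-2$, and its projection to $N$ has nonzero degree. In particular, \eqref{eq:dim} holds.

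For an arbitrary prime $q$, the set $C_q$ contains these two components. Since $l\le0$ and $\dim C_q\le n-2$, it equals their union. Moreover, a deck transformation which preserves a circle orbit has finite order, and so is trivial. It follows that the circle acts freely on $M^\circ$, and that $\pi$ acts freely and properly on the orbit space of $\widetilde M$. Since $N$ is aspherical, the projection $M\to N$ is then homotopic to an invariant map $f$. We take $f$ smooth on $M^\circ$.

Let $z$ be the class of the boundary of an invariant tubular neighborhood of a fixed component. Let $\mu$ be a volume form on $N$ with integral one. The form $\theta\wedge f^*\mu$ is closed on $M^\circ$. Its integral over an invariant hypersurface is $\pm2\pi$ times the degree of the induced map from the quotient to $N$. In particular, it is nonzero on $z$.

By Proposition \ref{prop:descent} and Lemma \ref{lem:BB}, some closed oriented manifold of positive scalar curvature maps to $N$ with nonzero degree. This is impossible. Indeed, a manifold with a map of nonzero degree to a closed hyperbolic manifold is enlargeable, and a closed enlargeable manifold, spin or not, has no metric of positive scalar curvature \cite{GL83,CS}.

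{\bf Part (2).} Now $M^\circ=\ms^1\times\R\times N$, and \eqref{eq:dim} holds. Apply Proposition \ref{prop:descent} to $z=[\ms^1\times\{0\}\times N]$, and then Lemma \ref{lem:BB}. We obtain a closed connected hypersurface $\Lambda\subset\R\times N$ which is nonzero in homology and admits positive scalar curvature. It separates the two ends of $\R\times N$, and it projects to $N$ with degree $\pm1$.

R\"ade \cite[Section 2.2]{Ra} proved that, if $\dim N\ge5$ and $N\times[-1,1]$ contains a closed hypersurface which separates the two boundary components and admits positive scalar curvature, then $N$ admits positive scalar curvature. This settles $n=7,8$.

Let $n=5$. By \cite{GL83} and geometrization, a closed oriented $3$-manifold admits positive scalar curvature exactly when it has no aspherical prime summand, and its fundamental group is then virtually free. So $\Lambda$ has no map of nonzero degree to a closed aspherical $3$-manifold. Hence $N$ has no aspherical summand.

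Let $n=6$ and let $N$ be spin. Then $\Lambda$ is spin, so its signature vanishes by Lichnerowicz's theorem. As $\Lambda$ is oriented bordant to $N$, the proof is complete. \qed

\vspace{2em}

{\bf Proof of Corollary \ref{cor}:}

For $5\le n\le8$, nonexistence follows from Theorem \ref{thm:cup}. For $n\ge9$, take the product of a round $\ms^2$ of radius $t$ with any closed Riemannian manifold $N^{n-2}$. By \eqref{eq:alg1} and \eqref{eq:alg2},
$$R=2t^{-2}+O(1),\qquad\frac{n-4}2Q=-4\kappa_nt^{-4}+O(t^{-2}).$$
Both are positive for small $t$, because $\kappa_n<0$. This also shows that Theorem \ref{thm:product} fails for every $n\ge9$.

The group $SO(3)$ acts effectively on $\ms^2\times\mt^{n-2}$, which gives the statement about the theorem of Lawson and Yau. Finally, multiply a handle decomposition of $\mt^{n-2}$ by the disc $D^3$. This exhibits $\ms^2\times\mt^{n-2}=\partial(D^3\times\mt^{n-2})$ as the result of $SO(3)$-equivariant surgeries on the round sphere $\ms^n$. A handle of index $k\le n-2$ corresponds to a surgery of codimension $n-k+1\ge3$. \qed

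\vspace{2em}

We close with a comment on the symmetry assumption. It enters through the Killing field in Section \ref{sec:weight}; the extra condition for $n=8$ serves only to exclude singular points in Lemma \ref{lem:min}. Chen and Zhang \cite{CZ} recently constructed metrics with positive sums of Ricci eigenvalues on products of tori and spheres, disproving a conjecture of Wolfson. One should therefore not expect \eqref{eq:kpos} alone to give an obstruction without symmetry.

On the other hand, the four dimensional analogue of \eqref{eq:sharp} is
$$\int_MQ_g\,\ud\mu_g\le-\tfrac1{12}Y(M,[g])^2.$$
On $\ms^2\times\mt^2$ it holds for every conformal class with positive Yamabe invariant, by the Chern-Gauss-Bonnet formula and Gursky's estimates \cite{Gu} for the two halves of the Weyl tensor. We leave open whether \eqref{eq:sharp} holds for every such class on $\ms^2\times\mt^{n-2}$ when $5\le n\le8$.

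\begin{thebibliography}{99}
\bibitem{Be} W. Beckner, Sharp Sobolev inequalities on the sphere and the Moser-Trudinger inequality, Ann. of Math. 138 (1993).
\bibitem{BB} L. B\'erard Bergery, Scalar curvature and isometry group, in: Spectra of Riemannian Manifolds, Kaigai, Tokyo, 1983.
\bibitem{Br} G. E. Bredon, Introduction to Compact Transformation Groups, Academic Press, 1972.
\bibitem{CS} S. Cecchini and T. Schick, Enlargeable metrics on nonspin manifolds, Proc. Amer. Math. Soc. 149 (2021).
\bibitem{CGY} S.-Y. A. Chang, M. J. Gursky and P. C. Yang, An equation of Monge-Amp\`ere type in conformal geometry, and four-manifolds of positive Ricci curvature, Ann. of Math. 155 (2002).
\bibitem{CHY} S.-Y. A. Chang, F. Hang and P. C. Yang, On a class of locally conformally flat manifolds, Int. Math. Res. Not. (2004).
\bibitem{CZ} H. Chen and Y. Zhang, Metrics with positive Ricci eigenvalue sums on $\mathbb T^k\times\mathbb S^m$, arXiv:2609.15814.
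\bibitem{Chen} S.-Y. S. Chen, Local estimates for some fully nonlinear elliptic equations, Int. Math. Res. Not. (2005).
\bibitem{DN} J. A. J. Duncan and L. Nguyen, Differential inclusions for the Schouten tensor and nonlinear eigenvalue problems in conformal geometry, arXiv:2208.00523.
\bibitem{Fe} H. Federer, The singular sets of area minimizing rectifiable currents with codimension one and of area minimizing flat chains modulo two with arbitrary codimension, Bull. Amer. Math. Soc. 76 (1970).
\bibitem{Fer} J. Ferrand, The action of conformal transformations on a Riemannian manifold, Math. Ann. 304 (1996).
\bibitem{GLW} Y. Ge, C.-S. Lin and G. Wang, On the $\sigma_2$-scalar curvature, J. Differential Geom. 84 (2010).
\bibitem{GL80} M. Gromov and H. B. Lawson, The classification of simply connected manifolds of positive scalar curvature, Ann. of Math. 111 (1980).
\bibitem{GL83} M. Gromov and H. B. Lawson, Positive scalar curvature and the Dirac operator on complete Riemannian manifolds, Publ. Math. IH\'ES 58 (1983).
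\bibitem{Gu} M. J. Gursky, The Weyl functional, de Rham cohomology, and K\"ahler-Einstein metrics, Ann. of Math. 148 (1998).
\bibitem{GHL} M. J. Gursky, F. Hang and Y.-J. Lin, Riemannian manifolds with positive Yamabe invariant and Paneitz operator, Int. Math. Res. Not. (2016).
\bibitem{GM} M. J. Gursky and A. Malchiodi, A strong maximum principle for the Paneitz operator and a non-local flow for the $Q$-curvature, J. Eur. Math. Soc. 17 (2015).
\bibitem{GV} M. J. Gursky and J. A. Viaclovsky, A fully nonlinear equation on four-manifolds with positive scalar curvature, J. Differential Geom. 63 (2003).
\bibitem{Hang} F. Hang, A remark on the fourth order $Q$ curvature on manifolds with dimension at least 5, arXiv:2608.30073.
\bibitem{HY} F. Hang and P. C. Yang, Lectures on the fourth order $Q$ curvature equation, arXiv:1509.03003.
\bibitem{La} H. B. Lawson, The equivariant Plateau problem and interior regularity, Trans. Amer. Math. Soc. 173 (1972).
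\bibitem{LY} H. B. Lawson and S.-T. Yau, Scalar curvature, non-abelian group actions, and the degree of symmetry of exotic spheres, Comment. Math. Helv. 49 (1974).
\bibitem{Li} M. Li, On the positivity of Yamabe invariant and Paneitz operator, arXiv:2608.09279.
\bibitem{Ra} D. R\"ade, Scalar and mean curvature comparison via $\mu$-bubbles, arXiv:2104.10120.
\bibitem{SY} R. Schoen and S.-T. Yau, On the structure of manifolds with positive scalar curvature, Manuscripta Math. 28 (1979).
\bibitem{WY} T. Wang and X. Yao, Generalized $S^1$-stability theorem, arXiv:2309.13865.
\bibitem{Wh} B. White, The maximum principle for minimal varieties of arbitrary codimension, Comm. Anal. Geom. 18 (2010).
\bibitem{Wi} M. Wiemeler, Circle actions and scalar curvature, Trans. Amer. Math. Soc. 368 (2016).
\bibitem{Wo} J. Wolfson, Manifolds with $k$-positive Ricci curvature, in: Variational Problems in Differential Geometry, London Math. Soc. Lecture Note Ser. 394, 2012.
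\end{thebibliography}

\end{document}
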